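\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\OO{{\mathcal O}}
\def\F{{\mathcal F}}
\def\G{{\mathcal G}}
\def\I{{\mathcal I}}
\def\Q{{\mathbb Q}}
\def\ul{{\underline l}}
\def\hl{{\hat{\underline l}}}
\def\ev{{\mathrm{ev}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremalpha}{Theorem}
\newtheorem{propositionalpha}[theoremalpha]{Proposition}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\numberwithin{equation}{section}

\begin{document}

\title[Theta groups, duality and thresholds]{Theta groups, duality, and vanishing thresholds on abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Alvarado and Pareschi relating the cohomological rank functions, and the vanishing thresholds, of the ideal of a point on a polarized abelian variety and on its dual. Both sides are read off from the sections of one line bundle, evaluated on cosets of two orthogonal finite groups, and the theorem becomes a character computation. We also deduce their lower bound for the base point freeness threshold from a single determinant. Neither proof uses the Fourier-Mukai transform, semihomogeneous bundles or generic vanishing.
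\end{abstract}

\maketitle

Since the work of Jiang and Pareschi \cite{JP} and of Caucci \cite{C}, base points, projective normality and syzygies of a polarized abelian variety have been studied through the cohomology of the ideal of a point, twisted by rational multiples of the polarization. Alvarado and Pareschi \cite{AP} discovered that passing to the dual polarized variety interchanges the $h^0$ and the $h^1$ of these twists. From this they derived a lower bound for the base point freeness threshold, which Ito \cite{I} has recently used to compute the threshold of very general polarized abelian surfaces.

The aim of this note is to show that this duality is a fact of linear algebra about the action of a theta group. Throughout, $(A,\ul)$ is a polarized abelian variety of dimension $g$ and type $(d_1,\dots,d_g)$, over an algebraically closed field $k$ of characteristic zero. Its dual is $(\widehat A,\hl)$, and the two origins are $e$ and $\hat e$.

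\subsection{Thresholds.} The invariants in question are
\begin{align*}
\beta^0_A(\ul)&=\sup\{\lambda\in\Q^+\mid \I_e\langle\lambda\ul\rangle\text{ is IT(1)}\},\\
\beta^1_A(\ul)&=\inf\{\lambda\in\Q^+\mid \I_e\langle\lambda\ul\rangle\text{ is IT(0)}\}.
\end{align*}
The second one is the \emph{base point freeness threshold}. The conditions IT($i$) and the cohomological rank functions $h^i_{A,\I_e,\ul}$ are recalled in Subsection \ref{subs:Q}.

\subsection{Summary of results.} Our main goal is the duality theorem \cite[Theorems A and 3.6]{AP}, in the following form.

\begin{theoremalpha}\label{thm:duality}
Let $i\in\{0,1\}$, $\lambda\in\Q^+$ and $\mu=\frac1{d_1d_g\lambda}$. Then
\[
h^i_{A,\I_e,\ul}(\lambda)=\chi(\ul)\,\lambda^g\,h^{1-i}_{\widehat A,\I_{\hat e},\hl}(\mu),
\]
and $\I_e\langle\lambda\ul\rangle$ is IT($i$) if and only if $\I_{\hat e}\langle\mu\hl\rangle$ is IT($1-i$). Consequently
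\[
\beta^i_A(\ul)=\frac1{d_1d_g\,\beta^{1-i}_{\widehat A}(\hl)}.
\]
\end{theoremalpha}

We obtain it from a statement in which neither the dual variety nor $\Q$-twists appear. Orthogonality refers to the commutator pairing on $K(M)$, see Subsection \ref{subs:theta}.

\begin{propositionalpha}\label{prop:cosets}
Let $M$ be an ample line bundle on $A$ and $H$ a subgroup of $K(M)$. For every $x\in A$,
\[
\frac{h^0(\I_{x+H}\otimes M)}{h^0(M)}=\frac{h^1(\I_{x+H^\perp}\otimes M)}{|H^\perp|}.
\]
\end{propositionalpha}

This is proved in \S\ref{sect:cosets}, by counting one space of equivariant maps in two ways. Theorem \ref{thm:duality} is the case where $\lambda=\frac ab$, the class of $M$ is $ab\,\ul$, and the two orthogonal groups are $A[b]$ and $K(a\ul)$. This is explained in \S\ref{sect:duality}.

In \S\ref{sect:bound} we prove the other theorem of the introduction of \cite{AP}, in its stronger version \cite[Theorem D and Corollary 5.2]{AP}. For $\nu=\frac ab\in\Q^+$ put
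\begin{equation}\label{eq:r}
r_{A,\ul}(\nu)=\frac{b^g}{\sqrt{|A[b]\cap K(a\ul)|}}.
\end{equation}
By \cite[Theorem 7.11(5)]{Muk} this is the rank of a simple semihomogeneous bundle of slope $\nu\ul$, which is how it is defined in \cite{AP}. Only formula \eqref{eq:r} will be used.

\begin{theoremalpha}\label{thm:bound}
For every rational $\nu>\beta^0_{\widehat A}(\hl)$, and in particular for every rational $\nu>\chi(\hl)^{-1/g}$,
\[
\beta^1_A(\ul)\ge\frac1{d_1d_g\nu}\Bigl(1+\frac1{r_{\widehat A,\hl}(\nu)}\Bigr).
\]
\end{theoremalpha}

\subsection{Earlier work.} In \cite{AP}, Theorem \ref{thm:duality} is proved by computing the Fourier-Mukai transform of the derived dual of $\I_e$ and inserting it in the transformation formula \cite[Proposition 2.3]{JP}, which is reproved there from Mukai's theory of semihomogeneous bundles. Generic vanishing theory links the rank functions to the thresholds. Theorem \ref{thm:bound} then requires a second Fourier-Mukai computation, concerning multiplication maps of sections of semihomogeneous bundles \cite[Proposition B]{AP}. We neither use nor reprove the results on multiplication maps. Our only inputs are the textbook facts listed in \S\ref{sect:notation}. I know of no other proof of the two theorems in general. On surfaces, Lahoz \cite[Proposition 7.7]{La} recovers a case of the lower bound by means of stability conditions.

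The mechanism behind Proposition \ref{prop:cosets} is well known in another field. It is a finite-dimensional form of the duality principle of Gabor analysis \cite{DLL,Ja,RS}, which exchanges spanning along a lattice with independence along the adjoint lattice. That principle rests in turn on the fact that a vector is cyclic for a von Neumann algebra exactly when it is separating for the commutant; see \cite{Ri,DHL}. Luef and Wang \cite{LW} have connected Gaussian Gabor frames with Seshadri constants, and theta groups were applied to cosets of torsion points on theta divisors in \cite{MP,APPS}. The contribution here is to recognize the duality of \cite{AP} as an instance of this principle.

The determinant of \S\ref{sect:bound} is the exterior power syzygy of \cite[Lemma 5.1]{AP}. What changes is that we turn it directly into a section vanishing on a finite group. The substitution used for this is of the kind familiar from the addition formula and from Wirtinger duality (compare \cite{O,P}).

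\section{Notation and background material}\label{sect:notation}

\subsection{Isogenies and polarizations.}\label{subs:pol} We write $t_x$ for translation by $x$, $b_A$ for multiplication by $b$, $A[b]$ for its kernel, and $P_\alpha$ for the line bundle given by $\alpha\in\widehat A$. The letter $L$ denotes a line bundle of class $\ul$. An ample line bundle $M$, of class $[M]$, defines the isogeny $\varphi_{[M]}:A\to\widehat A$, $x\mapsto t_x^*M\otimes M^{-1}$. Its kernel is denoted $K(M)$ or $K([M])$. We recall from \cite[\S\S6, 16]{Mu} that $M^2$ is base point free and that
\begin{equation}\label{eq:RR}
H^j(M)=0\ \ (j>0),\qquad h^0(M^n)=n^gh^0(M)>0\ \ (n>0),\qquad |K(M)|=h^0(M)^2.
\end{equation}
Hence, for a finite set $S\subset A$, the groups $H^0(\I_S\otimes M)$ and $H^1(\I_S\otimes M)$ are the kernel and the cokernel of the evaluation map $H^0(M)\to H^0(M|_S)$, and the higher groups vanish.

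The dual polarization is characterized by
\begin{equation}\label{eq:dual}
\varphi_\ul^*\,\hl=d_1d_g\,\ul
\end{equation}
(see \cite[\S14.4]{BL}). Finally, if $q$ is an isogeny with dual isogeny $\hat q$, then $q_*\OO=\bigoplus_{\gamma\in\ker\hat q}P_\gamma$, a sum of $\deg q$ line bundles \cite[\S\S7, 15]{Mu}.

\subsection{$\Q$-twisted sheaves.}\label{subs:Q} For a coherent sheaf $\G$, let $h^j_{gen}(\G)$ be the minimum of $h^j(\G\otimes P_\alpha)$ over $\alpha\in\widehat A$. It is attained on a dense open set. The sheaf $\G$ is IT($i$) if $H^j(\G\otimes P_\alpha)=0$ for all $\alpha$ and all $j\ne i$. Following \cite{JP}, for a coherent sheaf $\F$ and $\lambda=\frac ab$ with $b>0$ one sets
\[
h^j_{A,\F,\ul}(\lambda)=b^{-2g}\,h^j_{gen}(b_A^*\F\otimes L^{ab}),
\]
and one calls $\F\langle\lambda\ul\rangle$ IT($i$) when $b_A^*\F\otimes L^{ab}$ is IT($i$).

\subsection{Theta groups.}\label{subs:theta} Let $M$ be ample and $V=H^0(M)$. For each $y\in K(M)$ fix an isomorphism $t_y^*M\cong M$, the identity for $y=e$. Then $s\mapsto t_y^*s$ defines $U_y\in\mathrm{GL}(V)$, and $U_yU_z$ is a scalar multiple of $U_{y+z}$. Define $\langle y,z\rangle_M\in k^*$ by
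\[
U_yU_zU_y^{-1}=\langle y,z\rangle_M\,U_z.
\]
Up to inversion this is Mumford's pairing $e^M$. We need the following facts from \cite[\S23]{Mu}, the last one only in \S\ref{sect:bound}.
\begin{enumerate}
\item[(a)] The pairing is bimultiplicative, alternating and nondegenerate. In particular $|H|\,|H^\perp|=|K(M)|$ for each subgroup $H$.
\item[(b)] If $y\in K(M)$ and $bz\in K(M)$, with $b>0$, then $\langle y,z\rangle_{M^b}=\langle y,bz\rangle_M$.
\item[(c)] If the pairing is trivial on a subgroup $G\subset K(M)$, then $M$ is the pullback of a line bundle on $A/G$.
\end{enumerate}

\section{Cosets of orthogonal subgroups}\label{sect:cosets}

\begin{proof}[Proof of Proposition \ref{prop:cosets}]
Put $V=H^0(M)$ and $n=\dim V$. For $z\neq e$, nondegeneracy shows that $U_z$ is conjugate to $cU_z$ for some $c\ne1$. Therefore
\begin{equation}\label{eq:trace}
\tr U_z=0\qquad\text{for }z\ne e.
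\end{equation}
Thus $\tr(U_yU_z^{-1})$ is $n$ for $y=z$ and $0$ otherwise. So the $n^2$ operators $U_y$ are linearly independent, and they form a basis of $\End V$.

Let $\ev:V\to M|_x\cong k$ be the evaluation at $x$. Up to a nonzero scalar, $\ev\circ U_y$ is the evaluation at $x+y$. Hence
\[
W:=H^0(\I_{x+H}\otimes M)=\bigcap_{h\in H}\ker(\ev\circ U_h),
\]
and $W$ is stable under the $U_h$, $h\in H$. The rule $T\mapsto U_hTU_h^{-1}$ is a linear representation of $H$ on $\Hom(V,W)$, because the scalars cancel. We compute the dimension of its space of invariants $\Hom_H(V,W)$ in two ways.

The character of this representation is $h\mapsto\tr(U_h|_W)\tr(U_h^{-1})$. It vanishes for $h\ne e$ by \eqref{eq:trace}. Averaging over $H$ gives
\[
\dim\Hom_H(V,W)=\frac{n\dim W}{|H|}=\frac{|H^\perp|\dim W}{n}.
\]

On the other hand, conjugation by $U_h$ multiplies the basis element $U_y$ by $\langle h,y\rangle_M$. So the endomorphisms of $V$ commuting with all the $U_h$ are the sums $T=\sum_{y\in H^\perp}c_yU_y$. For such a $T$ we have $\ev\circ U_h\circ T=\ev\circ T\circ U_h$, so that $T(V)\subset W$ if and only if $\ev\circ T=0$. Therefore
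\[
\Hom_H(V,W)\cong\Bigl\{(c_y)_{y\in H^\perp}\ \Big|\ \sum_y c_y\,\ev\circ U_y=0\Bigr\}.
\]
This is the space of linear relations among the evaluations at the points of $x+H^\perp$. It is dual to the cokernel of $V\to H^0(M|_{x+H^\perp})$, so its dimension is $h^1(\I_{x+H^\perp}\otimes M)$.
\end{proof}

\section{Twists of the ideal of a point and duality}\label{sect:duality}

\subsection{Changing the isogeny.} In Subsection \ref{subs:Q} one may replace $b_A$ by any isogeny that makes the twist integral. This is standard (compare \cite[Lemma 2.3]{AP}), and we include the proof.

\begin{lemma}\label{lem:isogeny}
Let $\lambda\in\Q^+$, let $f:B\to A$ be an isogeny with kernel $H$, and let $M$ be a line bundle on $B$ of class $f^*(\lambda\ul)$. For $i=0,1$,
\[
h^i_{A,\I_e,\ul}(\lambda)=\min_{x\in B}\frac{h^i(\I_{x+H}\otimes M)}{|H|},
\]
and $\I_e\langle\lambda\ul\rangle$ is IT($i$) if and only if $h^{1-i}(\I_{x+H}\otimes M)=0$ for all $x\in B$.
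\end{lemma}

\begin{proof}
For an isogeny $q$ and a coherent sheaf $\G$ on its target, the projection formula gives
\[
h^j\bigl(q^*(\G\otimes P_\alpha)\bigr)=\sum_{\gamma\in\ker\hat q}h^j(\G\otimes P_{\alpha+\gamma}).
\]
As $\hat q$ is surjective, pulling back by $q$ multiplies $h^j_{gen}$ by $\deg q$, and $q^*\G$ is IT($i$) exactly when $\G$ is.

Write $\lambda=\frac ab$. Since $f\circ b_B=b_A\circ f$, the sheaves $f^*(b_A^*\I_e\otimes L^{ab})$ and $b_B^*(f^*\I_e\otimes M)$ differ by an element of $\mathrm{Pic}^0B$. Also $f^*\I_e=\I_H$. Hence $h^i_{A,\I_e,\ul}(\lambda)=h^i_{gen}(\I_H\otimes M)/|H|$, and $\I_e\langle\lambda\ul\rangle$ is IT($i$) exactly when $\I_H\otimes M$ is. Finally $M$ is ample, so the sheaves $\I_H\otimes M\otimes P_\alpha$ are precisely the sheaves $t_x^*(\I_{x+H}\otimes M)$, $x\in B$. These have cohomology only in degrees $0$ and $1$.
\end{proof}

\subsection{Duality.}

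\begin{proof}[Proof of Theorem \ref{thm:duality}]
Write $\lambda=\frac ab$ with $a,b>0$, and let $M=L^{ab}$. By \eqref{eq:dual},
\[
b_A^*(\lambda\ul)=ab\,\ul=\varphi_{a\ul}^*(\mu\hl).
\]
So Lemma \ref{lem:isogeny} computes both twists in the statement from the \emph{same} line bundle $M$ on $A$. For $\I_e\langle\lambda\ul\rangle$ one uses the cosets of $A[b]$. For $\I_{\hat e}\langle\mu\hl\rangle$ one uses the cosets of $\ker\varphi_{a\ul}=K(a\ul)$.

Both groups lie in $K(M)$. For $y\in K(a\ul)$ and $z\in A[b]$, Subsection \ref{subs:theta}(b) gives $\langle y,z\rangle_M=\langle y,bz\rangle_{L^a}=1$. Their orders are $b^{2g}$ and $a^{2g}\chi(\ul)^2$, with product $|K(M)|$. Therefore
\begin{equation}\label{eq:perp}
A[b]^\perp=K(a\ul),\qquad K(a\ul)^\perp=A[b].
\end{equation}
Apply Proposition \ref{prop:cosets} to $H=A[b]$ and to $H=K(a\ul)$. Since
\[
\frac{h^0(M)}{|A[b]|}=\frac{|K(a\ul)|}{h^0(M)}=\chi(\ul)\lambda^g,
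\]
we obtain, for $i=0$ and $i=1$ respectively and for every $x\in A$,
\begin{equation}\label{eq:pointwise}
\frac{h^i(\I_{x+A[b]}\otimes M)}{|A[b]|}=\chi(\ul)\lambda^g\,\frac{h^{1-i}(\I_{x+K(a\ul)}\otimes M)}{|K(a\ul)|}.
\end{equation}
Taking the minimum over $x$ gives the formula for the rank functions. One side of \eqref{eq:pointwise} vanishes for all $x$ exactly when the other does, and this is the assertion on the IT conditions.

Thus the decreasing bijection $\lambda\mapsto\frac1{d_1d_g\lambda}$ of $\Q^+$ maps the set defining $\beta^i_A(\ul)$ onto the set defining $\beta^{1-i}_{\widehat A}(\hl)$. These sets are nonempty, because $\I_e\langle2\ul\rangle$ and $\I_{\hat e}\langle2\hl\rangle$ are IT(0). Comparing dimensions in $H^0(M)\to H^0(M|_{A[b]})$, we see that IT(1) forces $\chi(\ul)\lambda^g\le1$ and IT(0) forces $\chi(\ul)\lambda^g\ge1$. Hence
\begin{equation}\label{eq:trivial}
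0<\beta^0_A(\ul)\le\chi(\ul)^{-1/g}\le\beta^1_A(\ul)<\infty,
\end{equation}
and the formula for the thresholds follows.
\end{proof}

\section{The lower bound}\label{sect:bound}

By Theorem \ref{thm:duality}, bounding $\beta^1$ from below amounts to bounding $\beta^0$ from above on the dual variety. The next lemma shows that one section suffices for this.

\begin{lemma}\label{lem:monotone}
Let $\lambda\in\Q^+$. If $\I_e\langle\lambda\ul\rangle$ is not IT(1), then $h^0_{A,\I_e,\ul}(\nu)>0$ for all rational $\nu>\lambda$. In particular $\beta^0_A(\ul)\le\lambda$.
\end{lemma}

\begin{proof}
Write $\lambda=\frac ab$ and $\nu=\frac{a'}b$. For some $\alpha$ the sheaf $\I_{A[b]}\otimes L^{ab}\otimes P_\alpha$ has a nonzero section. Multiply it by a nonzero section of the ample line bundle $L^{(a'-a)b}\otimes P_\gamma$, where $\gamma\in\widehat A$ is arbitrary.
\end{proof}

\begin{proposition}\label{prop:det}
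Let $\nu>\beta^0_A(\ul)$ be rational and $r=r_{A,\ul}(\nu)$. Then $\beta^0_A(\ul)\le\frac r{r+1}\,\nu$.
\end{proposition}

\begin{proof}
We first make $\nu\ul$ integral by an isogeny of degree $r$. Write $\nu=\frac ab$ and $M=L^{ab}$. By \eqref{eq:perp}, the radical of the pairing $\langle\ ,\ \rangle_M$ restricted to $A[b]$ is $Z=A[b]\cap K(a\ul)$. A maximal isotropic subgroup $G\subset A[b]$ is its own orthogonal in $A[b]$, so its index is $\sqrt{[A[b]:Z]}=r$. By Subsection \ref{subs:theta}(c), $M$ descends to a line bundle $N$ on $B=A/G$. The map $b_A$ induces an isogeny $\pi:B\to A$, whose kernel $\Gamma$ has order $r$, and $[N]=\pi^*(\nu\ul)$.

Lemma \ref{lem:monotone}, applied to a rational $\lambda$ strictly between $\beta^0_A(\ul)$ and $\nu$, gives $h^0_{A,\I_e,\ul}(\nu)>0$. By Lemma \ref{lem:isogeny}, none of the evaluation maps
\[
H^0(N)\to H^0(N|_{y+\Gamma}),\qquad y\in B,
\]
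is injective. Their maximal rank $m$ therefore satisfies $1\le m\le r$ and $m<h^0(N)$. Choose $s_1,\dots,s_m\in H^0(N)$ and $\gamma_1,\dots,\gamma_m\in\Gamma$ such that $\det\bigl(s_j(y+\gamma_i)\bigr)$ is not identically zero in $y$. Choose also $s_0\in H^0(N)$ outside the span of $s_1,\dots,s_m$. Consider
\[
D(y,z)=\det\begin{pmatrix}
s_0(z)&\cdots&s_m(z)\\
s_0(y+\gamma_1)&\cdots&s_m(y+\gamma_1)\\
\vdots&&\vdots\\
s_0(y+\gamma_m)&\cdots&s_m(y+\gamma_m)
\end{pmatrix},
\]
a section of $\bigl(\bigotimes_it_{\gamma_i}^*N\bigr)\boxtimes N$ on $B\times B$. It is nonzero, because $s_0,\dots,s_m$ are linearly independent and the cofactor of $s_0(z)$ is nonzero. It vanishes whenever $z\in y+\Gamma$, by the definition of $m$.

The map $(x,w)\mapsto(x+w,\,x-mw)$ is an isogeny of $B\times B$. So we can fix $x$ such that
\[
\sigma(w)=D(x+w,\,x-mw)
\]
is not identically zero. This is a section of a line bundle of class $(m+m^2)[N]$ on $B$, and it vanishes whenever $(m+1)w\in\Gamma$. In other words, $\sigma$ vanishes on the kernel of the isogeny $f=\pi\circ(m+1)_B$. Since
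\[
f^*\Bigl(\frac m{m+1}\,\nu\ul\Bigr)=m(m+1)[N],
\]
Lemma \ref{lem:isogeny} shows that $\I_e\langle\frac m{m+1}\nu\ul\rangle$ is not IT(1). By Lemma \ref{lem:monotone},
\[
\beta^0_A(\ul)\le\frac m{m+1}\,\nu\le\frac r{r+1}\,\nu.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
Let $r=r_{\widehat A,\hl}(\nu)$. Theorem \ref{thm:duality}, together with Proposition \ref{prop:det} for $(\widehat A,\hl)$, gives
\[
\beta^1_A(\ul)=\frac1{d_1d_g\,\beta^0_{\widehat A}(\hl)}\ge\frac{r+1}{d_1d_g\,\nu\,r}.
\]
By \eqref{eq:trivial} for $(\widehat A,\hl)$, every rational $\nu>\chi(\hl)^{-1/g}$ satisfies the hypothesis.
\end{proof}

\section{Remarks}

\subsection{Jump loci.} The equality \eqref{eq:pointwise} holds at every point $x$. So the $h^i$ on one side and the $h^{1-i}$ on the other jump along the same subset of $A$. For example, take $\lambda=\frac12$. The points of $x+A[2]$ fail to impose independent conditions on $|L^2|$ if and only if some divisor of $|L^2|$ contains $x+K(L)$. This gives a concrete way to follow jump loci through the duality, a step in the problem raised in \cite[\S6.2]{AP}.

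\subsection{The case of rank one.} Suppose that $d_1=1<d_g$, and take $\nu=1$ in Theorem \ref{thm:bound}. Then $r=1$ and the bound reads $\beta^1_A(\ul)\ge2/d_g$. The section constructed in \S\ref{sect:bound} is simply
\[
s_0(x-w)\,s_1(x+w)-s_1(x-w)\,s_0(x+w),
\]
where $s_0,s_1$ are independent sections of a line bundle of class $\hl$ and $x\in\widehat A$ is general. It visibly vanishes for $w\in\widehat A[2]$.

\end{document}
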